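# Chaotic Spectra and Diagonal Matrix Elements from Cross-Correlated Periodic Orbit Sums below Half the Heisenberg Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Individual levels of a bound chaotic system are extracted from periodic orbits whose periods are an arbitrarily small fraction of the Heisenberg time $T_H$. The input is the periodic orbit sum weighted with products of orbit averages of $D$ observables. For quantum graphs with a random scattering matrix we prove that a signal of length $T_HD^{-1/4+\varepsilon}$ yields the levels to within $D^{-\varepsilon}$ mean spacings, together with diagonal matrix elements. The number $D$ need not grow with the size of the system. For exact reconstruction of a generic spectrum, in contrast, $T_H/2$ is shown to be the sharp threshold.

---

How long the orbits must be is a central question of periodic orbit quantization. Direct use of Gutzwiller's formula [1] calls for periods up to the Heisenberg time $T_H$ (see Ref. [2] for a recent review). Resummations of Riemann–Siegel type [3,4] exploit unitarity to reach $T_H/2$. Because the number of orbits of a chaotic system grows exponentially with the period, any further constant factor matters.

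Main, Weibert, Mandelshtam, and Wunner [5] proposed to weight the orbits with products of classical averages of several observables and to analyze the resulting matrix signal by filter-diagonalization [6]. For the circle billiard they reached about $T_H$ numerically. They asked how far the signal can be shortened by adding operators, and suggested that $T_H/2$ might be a barrier for bound chaotic systems. Later computations with a few operators confirmed a gain for the circle and the closed three-disk billiard [7,8]. Rigorous error bounds for filter methods have appeared recently [9,10], but they concern quantum correlation functions, whose amplitudes factorize. To our knowledge the question of Ref. [5] has remained open.

In this paper we answer it for quantum graphs with a random scattering matrix, where the trace formula is exact. We first show that the cross-correlated orbit sum does not have the factorized form assumed in Ref. [5]. We then introduce an inversion method based on its true form, and prove that any fixed fraction of $T_H$ suffices to resolve the levels to any fixed fraction of their spacing. Finally we show that the suggested barrier does hold for exact reconstruction.

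Consider a quantum graph or map with an $N\times N$ unitary evolution matrix $U$ [11], eigenphases $\theta_n$, and eigenstates $|n\rangle$. Time is counted in steps, so that $T_H=N$. We draw $U$ from the circular unitary ensemble (CUE) or, with time reversal symmetry, from the circular orthogonal ensemble (COE). In both cases $U=V\,\mathrm{diag}(e^{i\theta_n})V^\dagger$, where $V$ is Haar distributed on $SU(N)$ or $SO(N)$ and independent of the eigenphases.

A periodic orbit with a marked starting point is a sequence $j_1,\dots,j_t$ of bonds, with amplitude $\mathcal A_{\rm po}=U_{j_1j_2}\cdots U_{j_tj_1}$. A classical observable is a real function $A(j)$, identified with a diagonal matrix. We take $A_0=1$ and any fixed $A_1,\dots,A_D$ with

$$\operatorname{tr}A_\alpha=0,\qquad \operatorname{tr}A_\alpha A_\beta=N\delta_{\alpha\beta},\qquad |A_\alpha(j)|\le D . \tag{1}$$

An example is $A_\alpha(j)=\sqrt2\cos(2\pi\alpha j/N)$ with $D<N/2$. In terms of the orbit averages $a_{\alpha,\rm po}=t^{-1}\sum_sA_\alpha(j_s)$, the signal of Ref. [5] is

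$$C_{\alpha\beta}(t)=\sum_{\text{period }t}a_{\alpha,\rm po}\,a_{\beta,\rm po}\,\mathcal A_{\rm po}=\frac1t\sum_{s=0}^{t-1}\operatorname{tr}\left(A_\alpha U^sA_\beta U^{t-s}\right). \tag{2}$$

It is given for $1\le t\le T$, and we put $C(-t)=\overline{C(t)}$.

Since the observables commute, half of the term $s=0$ may be moved to $s=t$. Summing the geometric series in the eigenbasis then gives

$$C_{\alpha\beta}(t)=\sum_nA^\alpha_{nn}A^\beta_{nn}e^{it\theta_n}+\sum_{n\ne m}A^\alpha_{nm}A^\beta_{mn}\frac{e^{it\theta_n}-e^{it\theta_m}}{2it\,\tan\frac{\theta_n-\theta_m}2}, \tag{3}$$

where $A^\alpha_{nm}=\langle n|A_\alpha|m\rangle$. The method of Ref. [5] identifies the signal with the first sum, $C^{\rm diag}$, for which numerical and semiclassical arguments were given in Refs. [12,13]. This is exact if one of the observables is constant. It fails for the traceless ones: for the CUE, $\alpha\ge1$, and $t\le N$,

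$$\mathbb E|C_{\alpha\alpha}(t)|^2\ge\frac1{4t},\qquad \mathbb E|C^{\rm diag}_{\alpha\alpha}(t)|^2=O(1/N). \tag{4}$$

To see this, group the orbits by the number of visits to each bond. The orbit average is constant in each group. Different groups are uncorrelated, because the CUE is invariant under multiplication by diagonal phases. The Cauchy–Schwarz inequality therefore gives

$$\mathbb E|C_{\alpha\alpha}|^2\;\mathbb E|C_{00}|^2\ge\left(\mathbb E|C_{0\alpha}|^2\right)^2 .$$

The first bound follows from $\mathbb E|\operatorname{tr}U^t|^2=t$ and $\mathbb E|C_{0\alpha}|^2=(N^2-t)/(N^2-1)\ge1/2$, the latter by Eq. (14) below. For the second, put $b_n=(A^\alpha_{nn})^2$. The mean square is $N\,\mathbb Eb_1^2+(t-N)\,\mathbb Eb_1b_2\le N\,\mathbb Eb_1^2$, which is $O(1/N)$ by Eq. (15).

Thus for $t\ll T_H$ the signal is dominated by off-diagonal matrix elements. Our method keeps these terms. It rests on the fact that the vectors $(A^1_{nm},\dots,A^D_{nm})$ of different pairs of states are nearly orthogonal, so that the off-diagonal terms barely act on the vectors of diagonal elements. Randomness of matrix elements in chaotic systems goes back to Ref. [14]. Near orthogonality under random projection is the Johnson–Lindenstrauss phenomenon [15], and independent fluctuations are used in a related way to gain resolution in microscopy [16].

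We now describe the method. Choose the center of a spectral window and move it to $\theta=0$, which multiplies $C(t)$ by a known phase. Use the unfolded levels $x_n=N\theta_n/2\pi\in[-N/2,N/2)$, whose mean spacing is one. For $0<\varepsilon<1/4$ and a small $\varepsilon'>0$ put

$$R=N/T,\qquad K=D^{\varepsilon'},\qquad W=KR,\qquad \eta=R^2D^{-1/2+\varepsilon}. \tag{5}$$

Here $R$ is the number of levels in one resolution cell of the ordinary Fourier transform.

Let $\chi$ be a fixed smooth even function with $0\le\chi\le1$, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Define

$$f^\circ(x)=\tfrac12x^2\chi(x/2W),\qquad g^\circ(x)=\chi(x/W),$$

continued with period $N$. Multiply their Fourier coefficients by $\chi(2t/T)$. This gives real filters $f(x)=\sum_{|t|\le T}f_te^{2\pi itx/N}$ and $g(x)=\sum_{|t|\le T}g_te^{2\pi itx/N}$.

Let $d=N^2-1$ for the CUE and $d=(N-1)(N+2)/2$ for the COE, and put $\sigma^2=d/(ND)\le N/D$. From the signal we form a real symmetric $D\times D$ matrix and a real vector,

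$$\tilde M_{\alpha\beta}=\sigma^2\!\!\sum_{0<|t|\le T}\!\frac{2\pi it}{N}f_t\,C_{\alpha\beta}(t),\qquad v_\alpha=\sigma\!\!\sum_{0<|t|\le T}\!g_t\,C_{0\alpha}(t). \tag{6}$$

We diagonalize the traceless part $M=\tilde M-(\operatorname{tr}\tilde M/D)\,\mathbf 1$. With $P_J$ its spectral projector onto an interval $J$, the reconstructed spectral weight is

$$\nu(J)=|P_Jv|^2. \tag{7}$$

The levels are read off as follows. Call a point $y$ *empty* if $\nu[y-2\eta,y+2\eta]<1/2$. Choose empty points $y_0<\dots<y_L$ in $[-R-1,R+1]$, with $y_0\le-R$, $y_L\ge R$, and consecutive distances at most one. Assign to $[y_l,y_{l+1}]$ as many levels as the integer nearest to its weight. Place the $k$th of them at the first $y$ where $\nu[y_l,y]\ge k-1/2$, and call these positions $\hat x_n$.

Our main result is the following.

> **(I)** *For every $0<\varepsilon<1/4$ there are $\varepsilon',c>0$ and $D_0$ with this property. Let $N>D\ge D_0$, let the observables satisfy (1), and let*
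> $$N D^{-1/4+\varepsilon}\le T\le N. \tag{8}$$
> *For either ensemble and any given window, with probability at least $1-\exp(-D^c)$, the points $y_l$ exist and the method returns exactly one value for each level in $[y_0,y_L]$, with*
> $$|\hat x_n-x_n|\le\eta\le D^{-\varepsilon}. \tag{9}$$
> *If such a level is at least $\gamma\in[4\eta,1]$ away from all others, then $J=[\hat x_n-\gamma/2,\hat x_n+\gamma/2]$ gives its diagonal matrix elements:*
> $$|P_Jv-u_n|\le\eta/\gamma,\qquad u_n=\sigma\,(A^1_{nn},\dots,A^D_{nn}). \tag{10}$$

The proof also shows that $|u_n|$ is close to one, so (10) bounds a relative error. None of the constants depends on $N$. We proceed by expressing $M$ and $v$ through the eigenstates, estimating the matrix elements, and showing that each $u_n$ is an approximate eigenvector of $M$.

Let $e_i$ run through the orthonormal basis

$$E_{nn},\qquad (E_{nm}+E_{mn})/\sqrt2,\qquad \sqrt{-1}\,(E_{nm}-E_{mn})/\sqrt2\qquad(n<m)$$

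of the Hermitian matrices, where the $E_{nm}$ are matrix units. The last family is omitted for the COE. Each index $i$ belongs to a pair $(n,m)$, and we write $n$ for the index of $E_{nn}$. With $X_V=VXV^\dagger$, define $u_i\in\mathbb R^D$ and $q_i\in\mathbb R$ by

$$u_{i\alpha}=\sigma\operatorname{tr}\left[A_\alpha(e_i)_V\right],\qquad q_i=\frac\pi N\,[f(x_n)-f(x_m)]\cot\frac{\pi(x_n-x_m)}N,$$

where $q_n=f'(x_n)$ on the diagonal. Equation (3) and $\operatorname{tr}A_\alpha=0$ yield the exact identities

$$\tilde M=\sum_iq_i\,u_iu_i^{\mathsf T},\qquad v=\sum_ng(x_n)\,u_n. \tag{11}$$

If the $u_i$ were orthonormal, $\tilde M$ would have eigenvectors $u_n$ with eigenvalues $f'(x_n)\approx x_n$ in the window. However, there are of order $N^2$ of these vectors in only $D$ dimensions, so the errors must be controlled uniformly in $N$.

Write $\|\cdot\|_p$ for the $L^p$ norm with respect to $V$, with $p\ge2$. The logarithmic Sobolev inequality on $SU(N)$ and $SO(N)$ [17] implies [18] that every smooth real function $F$ satisfies

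$$\|F-\mathbb EF\|_p\le\text{const}\,\sqrt{p/N}\;\big\||\nabla F|\big\|_p, \tag{12}$$

with an absolute constant and the Hilbert–Schmidt metric.

Let $X,Y$ be Hermitian (real symmetric for the COE) with Hilbert–Schmidt norm one. For Hermitian $B$, the gradient of $\operatorname{tr}BX_V$ has length at most $\|[B,X_V]\|_{\rm HS}\le2\|BX_V\|_{\rm HS}$. If $B$ is diagonal, we have

$$\|BX_V\|_{\rm HS}^2=\sum_jB(j)^2(X_V^2)_{jj},\qquad \|(X_V^2)_{jj}\|_p=O(p/N). \tag{13}$$

The estimate holds because $(X_V^2)_{jj}$ is a convex combination of squared moduli of coordinates of uniformly distributed unit vectors. For traceless real diagonal $B,B'$, the mean of $\operatorname{tr}BX_V$ vanishes, and Schur orthogonality gives

$$\mathbb E\,[\operatorname{tr}BX_V\operatorname{tr}B'Y_V]=\frac{\operatorname{tr}BB'}{d}\Big(\operatorname{tr}XY-\frac{\operatorname{tr}X\operatorname{tr}Y}N\Big). \tag{14}$$

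From (12) and (13) we obtain, for such $B$,

$$\|\operatorname{tr}BX_V\|_p=O\left(p\,\|B\|_{\rm HS}/N\right). \tag{15}$$

Next apply (12) to $F=u_i\cdot u_k$, with $X=e_i$ and $Y=e_k$. By (14) its mean is $\delta_{ik}+O(1/N)$. Its gradient has length at most $2\sigma^2\|B^YX_V\|_{\rm HS}$ plus the same term with $X$ and $Y$ exchanged, where $B^Y=\sum_\alpha\operatorname{tr}(A_\alpha Y_V)A_\alpha$.

The entries of this diagonal matrix are $B^Y(j)=\operatorname{tr}Q_jY_V$ with $Q_j=\sum_\alpha A_\alpha(j)A_\alpha$. By (1), the $Q_j$ are traceless and $\sum_j\|Q_j\|_{\rm HS}^2=N^2D$. Hence (15) gives $\sum_j\|B^Y(j)\|_{2p}^2=O(p^2D)$. By (13) and Hölder's inequality, $\|B^YX_V\|^2_{\rm HS}$ has $L^{p/2}$ norm $O(p^3D/N)$. Using $\sigma^2\le N/D$ and $D<N$, we arrive at

$$\|u_i\cdot u_k-\delta_{ik}\|_p=O\left(p^2D^{-1/2}\right). \tag{16}$$

To treat remote levels we also consider $Z=\sum_iz_iu_iu_i^{\mathsf T}$ with fixed real $z_i$. By (1) and (14), $\mathbb EZ$ is a multiple of the unit matrix. The gradient of $Z_{\alpha\beta}$ has length at most

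$$2\sigma^2\left(\|A_\alpha S_\beta\|_{\rm HS}+\|A_\beta S_\alpha\|_{\rm HS}\right),\qquad S_\beta=\sum_iz_i\operatorname{tr}[A_\beta(e_i)_V]\,(e_i)_V .$$

By (15), $\|S_\beta\|^2_{\rm HS}$ has $L^{p/2}$ norm $O(p^2\sum_i z_i^2/N)$. Since $|A_\alpha(j)|\le D$, Eq. (12) yields

$$\|Z_{\alpha\beta}-\mathbb EZ_{\alpha\beta}\|_p=O\Big(p^{3/2}\big({\textstyle\sum_i}z_i^2\big)^{1/2}\Big). \tag{17}$$

Of the eigenphases we need only a bound on their density. The unfolded correlation functions of the CUE are at most one, by Hadamard's inequality. A unit interval therefore contains $k$ or more levels with probability at most $1/k!$. For the COE the same bound holds for $2k$ or more levels, because alternate levels of two superposed independent COE spectra form a CUE spectrum [19]. Let $\mathcal N(J)$ be the number of levels in $J$. A union bound shows that, except with probability $O(e^{-K})$,

$$\mathcal N[l,l+1)\le K\ln(3+|l|)\quad\text{for all integers }l. \tag{18}$$

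We fix such a spectrum; $V$ is still Haar distributed. From now on $X\lesssim Y$ means $X\le K^\kappa Y$ for $D\ge D_0$, with an absolute exponent $\kappa$. The threshold $D_0$ may depend on $\varepsilon$ and $\varepsilon'$. We take $\varepsilon'<\varepsilon$, so that (8) gives $W\le D^{1/4}$.

The truncation of the filters is harmless. By Poisson summation, $f-f^\circ$ is the periodization of $W^2r(x/W)$, where the Fourier transform of $r$ is a fixed Schwartz function times $\chi(2\xi/K)-1$. Every Schwartz seminorm of $r$ thus decays faster than any power of $K$. The same argument applies to $g$. With $\omega(x)=(1+|x|/W)^{-1}$ we get, for $|x|\le N/2$ and large $D$,

$$W^{-2}|f-f^\circ|+W^{-1}|(f-f^\circ)'|+|g-g^\circ|\le D^{-2}\omega^2. \tag{19}$$

In particular $f=O(W^2\omega^2)$ and $f'=O(W\omega^2)$. We claim that

$$q_i=O\big(W\omega(x_n)\,\omega(x_m)\big). \tag{20}$$

Indeed $|q_i|\le|f(x_n)-f(x_m)|/\ell$, where $\ell$ is the distance of the two levels on the circle. Let $|x_n|\le|x_m|$. If $\ell\ge(W+|x_m|)/2$, the bound on $f$ gives (20). Otherwise $\omega\le2\omega(x_m)$ on the connecting arc, and the bound on $f'$ gives it.

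Call an index $i$ *near* if both of its levels satisfy $|x|\le WD^4$, and *far* otherwise. By (18),

$$\sum_n\omega(x_n)^2\lesssim R,\qquad\sum_{|x_n|\le WD^4}\omega(x_n)\lesssim R,\qquad\sum_{|x_n|>WD^4}\omega(x_n)^2\lesssim RD^{-4}.$$

Together with (20) this gives

$$\sum_{\rm near}|q_i|\lesssim R^3,\qquad\sum_{\rm near}q_i^2\lesssim R^4,\qquad\sum_{\rm far}q_i^2\lesssim R^4D^{-4}. \tag{21}$$

Split the sum in (11) accordingly, $\tilde M=M_{\rm near}+M_{\rm far}$, and put $\delta=R^2D^{-1/2}$, which is at most one. The number of near indices is bounded by a fixed power of $D$, whatever the value of $N$. We apply Markov's inequality with $p=K$ to (16) and (17) and take a union bound. Except with probability $D^{O(1)}e^{-K}$,

$$\begin{aligned}
|u_i\cdot u_k-\delta_{ik}|&\lesssim D^{-1/2}\quad\text{for all near }i,k,\\
\|M_{\rm far}-\mathbb EM_{\rm far}\|_{\rm op}&\lesssim\delta,\\
\Big|v-\sum_ng^\circ(x_n)u_n\Big|&\lesssim\delta .
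\end{aligned} \tag{22}$$

For the second line, each entry is $\lesssim R^2D^{-2}$ by (17) and (21), and the operator norm is at most $D$ times the largest entry. For the third, Eqs. (16), (19) and Minkowski's inequality bound the $L^K$ norm of the left side by a quantity $\lesssim RD^{-2}$. The total probability excluded so far is below $\exp(-D^{\varepsilon'/2})$. The rest of the argument is deterministic.

Passing to the traceless part removes $\mathbb EM_{\rm far}$ exactly. Moreover $|\operatorname{tr}M_{\rm near}|/D\lesssim R^3/D\le\delta$. Hence $\|M-M_{\rm near}\|_{\rm op}\lesssim\delta$.

Now let $|x_n|\le2W$. We have

$$(M_{\rm near}-q_n)u_n=\sum_{\rm near}q_i\,(u_i\cdot u_n-\delta_{in})\,u_i .$$

Expanding the squared norm and separating equal from unequal indices gives

$$|(M_{\rm near}-q_n)u_n|^2\lesssim\frac1D\sum_{\rm near}q_i^2+\frac1{D^{3/2}}\Big(\sum_{\rm near}|q_i|\Big)^2\lesssim\delta^2+\delta^3 .$$

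By (19), $|q_n-x_n|\le WD^{-2}$. There is therefore a fixed power $\lambda$ of $K$ such that

$$|(M-x_n)u_n|\le\lambda\delta\qquad(|x_n|\le2W). \tag{23}$$

We take this power large enough that $\lambda$ also bounds the factors implied in (22), $\ln W$, and the number of levels in any unit interval within $[-3W,3W]$. We then fix $\varepsilon'$ so small that $3\lambda^5\le D^\varepsilon$.

It remains to pass from (23) to the levels. Let $J\subset[-W,W]$ have length at most two, with endpoints at least $h\in(0,1]$ away from all levels. By the spectral theorem and (23),

$$|P_Ju_n-1_J(x_n)u_n|\le\lambda\delta/\operatorname{dist}(x_n,\partial J).$$

The sum of the inverse distances over $|x_n|\le2W$ is $O(\lambda/h+\lambda\ln W)=O(\lambda^2/h)$. Since $g^\circ=1$ on $J$, the last line of (22) gives

$$\Big|P_Jv-\sum_{x_n\in J}u_n\Big|=O(\lambda^3\delta/h). \tag{24}$$

Take $h=\lambda^4\delta$. The sum in (24) has at most $2\lambda$ terms, so its squared norm is $\mathcal N(J)+O(\lambda^3D^{-1/2})$. For large $D$ it follows that

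$$|\nu(J)-\mathcal N(J)|=O\left(\lambda^{-1/2}+\lambda^3D^{-1/2}\right)\le\tfrac1{10}.$$

Because $\eta>2\lambda h$, every interval of length $\eta$ in the window contains a point at least $h$ away from all levels. We may thus move the endpoints of an arbitrary interval inward or outward to such points. For all $[y,y']\subset[-R-2,R+2]$ of length at most one, this gives

$$\mathcal N[y+\eta,y'-\eta]-\tfrac1{10}\le\nu[y,y']\le\mathcal N[y-\eta,y'+\eta]+\tfrac1{10}. \tag{25}$$

By (25), every point more than $3\eta$ away from all levels is empty. Since $6\lambda\eta<1/2$, the points $y_l$ exist. Conversely, there is no level within $\eta$ of an empty point. Rounding $\nu[y_l,y_{l+1}]$ therefore gives the correct number of levels.

If $x$ is the $k$th level in this interval, (25) gives $\nu[y_l,x+\eta]\ge k-\frac1{10}$, and $\nu[y_l,y]\le k-\frac9{10}$ for $y<x-\eta$. This proves (9). Equation (10) follows from (24) with $h=\gamma/4$, and the proof of (I) is complete.

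Given any fraction $\tau>0$ and any accuracy, a sufficiently large fixed $D$ thus makes $T\approx\tau T_H$ sufficient for all $N>D$. The expected fraction of windows in which the method fails is at most $\exp(-D^c)$. The signal then consists of $O(N)$ numbers, far fewer than the entries of $U$. If $D\ge(2\ln N)^{1/c}$, a union bound over at most $N$ windows shows that the *entire* spectrum is obtained with probability at least $1-1/N$. If $D$ grows as a power of $N$, the signal is shorter than $T_H$ by a power of $N$.

We now turn to the sense in which the barrier suggested in Ref. [5] is real. The coefficients of $\det(1-zU)=\sum_kc_kz^k$ obey $c_{N-k}=c_N\overline{c_k}$. By Newton's identities, $\det U$ and the traces $C_{00}(t)$ for $t\le\lfloor N/2\rfloor$ therefore fix the spectrum exactly [4]. Generic observables do not save even one step.

> **(II)** *Let $(D+1)(D+2)\le N$ and $T<\lfloor N/2\rfloor$. For almost every choice of $D$ real observables and almost every unitary $U$, there is a smooth curve of unitary matrices through $U$ along which the determinant and all $C_{\alpha\beta}(t)$ with $1\le t\le T$ are constant, while every eigenphase has nonzero velocity at $U$.*

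Only the span of $A_0,\dots,A_D$ matters here, so no normalization is imposed. The main step is to show that the eigenphases and the complex numbers

$$C_{\alpha\beta}(t),\qquad0\le\alpha\le\beta\le D,\quad(\alpha,\beta)\ne(0,0),\quad1\le t\le T, \tag{26}$$

can be varied independently.

We check this first at the cyclic shift, $(U_0)_{j,j+1}=1$ with indices modulo $N$, whose spectrum is simple. Let $\delta U=iHU_0$ with $H$ Hermitian. To first order, an orbit of period $t<N$ follows the shift from $j+1$ to $j+t$ and closes by one jump. Hence

$$\delta C_{\alpha\beta}(t)=it\sum_jH_{j+t,j}\,\bar a_\alpha(j,t)\,\bar a_\beta(j,t),\qquad\bar a_\alpha(j,t)=\frac1t\sum_{s=1}^tA_\alpha(j+s). \tag{27}$$

The variations $\delta\theta_n=\langle n|H|n\rangle$ are the discrete Fourier transform of the sums $\sum_jH_{j+t,j}$, $0\le t<N$. Prescribing the $\delta\theta_n$ thus amounts to prescribing these sums. For $1\le t\le T<N/2$ the entries $H_{j+t,j}$ are independent complex variables. It therefore suffices that, for each $t\le T$, the $(D+1)(D+2)/2$ functions $j\mapsto\bar a_\alpha\bar a_\beta$, including the constant $\bar a_0^2=1$, be linearly independent.

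For fixed $t$, the points $(\bar a_1,\dots,\bar a_D)(j,t)\in\mathbb R^D$ with $0\le j\le N-t$ can be prescribed freely by a choice of observables, since the equations are triangular. There are more than $N/2\ge(D+1)(D+2)/2$ such points. They can hence be chosen so that no nonzero polynomial of degree at most two vanishes on all of them. Linear independence then fails only on a proper algebraic set of observables, which we exclude for each $t$.

Consider now the real analytic map that sends $U$ to the quantities (26) and its characteristic polynomial. At $U_0$ its differential has the largest possible rank, namely $N$ plus twice the number of quantities (26). The unitary group is connected, so the same rank is attained almost everywhere. At such a $U$ with simple spectrum, the implicit function theorem allows any small smooth motion of the eigenphases with (26) held fixed.

The remaining constraints fix $\det U$ and $\operatorname{tr}U^t$ for $t\le T$. In linearized form they read

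$$\sum_ne^{it\theta_n}\,\delta\theta_n=0,\qquad|t|\le T .$$

Any $2T+1$ columns of this Vandermonde system are independent, and $2T+1\le N-1$. The constraints therefore define a manifold whose tangent space lies in none of the hyperplanes $\delta\theta_n=0$. A curve on it with a generic tangent proves (II).

The two results are compatible. Statement (II) says that a short signal leaves a nonzero uncertainty in each level. Statement (I) says that, for typical systems and large $D$, this uncertainty is far below the level spacing.

The scope of the proofs should be kept in mind. They concern random graphs and maps. For an individual chaotic billiard one would need estimates like (22), as well as control of the semiclassical error at times proportional to $T_H$, and we establish neither. We do not claim that the exponent $1/4$ is optimal, and we have not estimated $D_0$.

In conclusion, for chaotic quantum graphs with a random scattering matrix, half the Heisenberg time limits the exact determination of the spectrum but not the resolution of individual levels. One $D\times D$ diagonalization per window extracts the levels, and the diagonal matrix elements of separated states, from a cross-correlated periodic orbit sum of length $T_HD^{-1/4+\varepsilon}$.

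---

[1] M. C. Gutzwiller, *Chaos in Classical and Quantum Mechanics* (Springer, New York, 1990).

[2] S. Müller and M. Sieber, arXiv:2605.19019.

[3] M. V. Berry and J. P. Keating, Proc. R. Soc. London A **437**, 151 (1992).

[4] E. B. Bogomolny, Nonlinearity **5**, 805 (1992).

[5] J. Main, K. Weibert, V. A. Mandelshtam, and G. Wunner, Phys. Rev. E **60**, 1639 (1999).

[6] M. R. Wall and D. Neuhauser, J. Chem. Phys. **102**, 8011 (1995); V. A. Mandelshtam, J. Chem. Phys. **108**, 9999 (1998).

[7] K. Weibert, J. Main, and G. Wunner, Eur. Phys. J. D **12**, 381 (2000).

[8] K. Weibert, J. Main, and G. Wunner, arXiv:nlin/0203023 and arXiv:nlin/0204039.

[9] T. Stroschein, D. Castaldo, and M. Reiher, arXiv:2507.15148.

[10] Z. Ding, L. Lin, Y. Yang, and R. Zhang, arXiv:2510.07439.

[11] T. Kottos and U. Smilansky, Phys. Rev. Lett. **79**, 4794 (1997); for star graphs with a random central scattering matrix see S. Gnutzmann and B. Seif, Phys. Rev. E **69**, 056219 and 056220 (2004).

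[12] J. Main and G. Wunner, Phys. Rev. E **60**, 1630 (1999).

[13] S. Hortikar and M. Srednicki, arXiv:chao-dyn/9908009.

[14] M. Feingold and A. Peres, Phys. Rev. A **34**, 591 (1986).

[15] W. B. Johnson and J. Lindenstrauss, Contemp. Math. **26**, 189 (1984).

[16] T. Dertinger, R. Colyer, G. Iyer, S. Weiss, and J. Enderlein, Proc. Natl. Acad. Sci. USA **106**, 22287 (2009).

[17] E. S. Meckes, *The Random Matrix Theory of the Classical Compact Groups* (Cambridge University Press, 2019), Chap. 5.

[18] S. Aida and D. Stroock, Math. Res. Lett. **1**, 75 (1994).

[19] F. J. Dyson, J. Math. Phys. **3**, 166 (1962); J. Gunson, J. Math. Phys. **3**, 752 (1962).
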